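\documentclass[11pt]{amsart}

\usepackage{amsmath, amsthm, amssymb}
\usepackage{tikz}
\usepackage[pdfborder={0 0 0}]{hyperref}

\renewcommand{\setminus}{{\smallsetminus}}
\newcommand{\ZZ}{{\mathbb{Z}}}
\newcommand{\bdy}{{\partial}}
\newcommand{\abs}[1]{{\left\vert #1 \right\vert}}
\newcommand{\ip}[2]{{\langle #1, #2 \rangle}}
\newcommand{\GRA}{{\mathbb{G}'_A}}
\newcommand{\Gs}{{\mathbb{G}_{\sigma}}}
\newcommand{\Grs}{{\mathbb{G}'_{\sigma}}}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\rank}{rank}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Fibered state surfaces via the Seifert form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Futer, Kalfagianni and Purcell proved that the surface of a homogeneous Kauffman state is a fiber exactly when its reduced state graph is a tree. We derive both implications from one elementary computation of the Seifert form. One implication follows by completing a square, and the other by cutting the surface exterior along a single explicit family of disks. The proof needs no induction on the diagram, and no theorems on Murasugi sums, polyhedral decompositions or hyperbolic geometry.
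\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Since the work of Seifert \cite{seifert}, spanning surfaces for a link $K \subset S^3$ have been built from diagrams, using disks and twisted bands. Each crossing of a diagram $D(K)$ can be smoothed in two ways, called $A$ and $B$, and a \emph{Kauffman state} $\sigma$ selects one smoothing for every crossing. What remains on the projection sphere is a family of disjoint \emph{state circles}. Cap these off with disjoint disks in the ball below the sphere, and restore each crossing by attaching a half-twisted band. The result is the \emph{state surface} $S_\sigma$, whose boundary is $K$. Seifert's own surface arises when the smoothings respect an orientation of $K$.

We call the components of the complement of the state circles in the projection sphere \emph{regions}. Extending a definition of Cromwell \cite{cromwell}, one says that $\sigma$ is \emph{homogeneous} if no region contains both an $A$--smoothed and a $B$--smoothed crossing. Thus all the bands in one region twist with the same handedness.

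The disks and bands of $S_\sigma$ are the vertices and edges of the \emph{state graph} $\Gs$, which is a spine of $S_\sigma$. Identifying edges that have the same endpoints gives the \emph{reduced graph} $\Grs$. The purpose of this note is to give an elementary proof of the following theorem.

\begin{theorem}[{\cite[Theorem 5.21]{fkp}, \cite[Theorem 1]{futer}}]\label{thm:main}
For a homogeneous state $\sigma$ of a link diagram $D(K)$, the surface $S_\sigma$ is the fiber of a fibration $S^3 \setminus K \to S^1$ if and only if $\Grs$ is a tree.
\end{theorem}

Part of the interest of this theorem comes from the Jones polynomial. Suppose that $D(K)$ is connected and \emph{$A$--adequate}, meaning that the graph of the all--$A$ state has no one-edge loops. By Stoimenow \cite{stoimenow} and Dasbach--Lin \cite{dasbach-lin}, the next-to-last coefficient $\beta'$ of the Jones polynomial then satisfies $\abs{\beta'} = 1 - \chi(\GRA)$. Hence Theorem \ref{thm:main} has the following consequence.

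\begin{corollary}[{\cite[Corollary 9.16]{fkp}}]\label{cor:jones}
The all--$A$ surface of a connected, $A$--adequate diagram is a fiber exactly when $\beta'$ vanishes.
\end{corollary}

The original proof of Theorem \ref{thm:main}, by Futer, Kalfagianni and Purcell \cite{fkp}, rests on a long analysis of a polyhedral decomposition. Futer \cite{futer} found a much shorter one, by induction on the cut vertices of $\Grs$. His inductive step is Gabai's theorem that a Murasugi sum is a fiber if and only if both summands are \cite{gabai:natural}. His base case uses either hyperbolic geometry, through theorems of Menasco \cite{menasco} and Adams \cite{adams}, or a lemma on polyhedra from \cite{fkp}. A third proof is due to Gir\~ao, Nogueira and Salgueiro \cite{gns}. They apply Gabai's theorem to remove cut vertices and multiple edges, compute the push-off map on the homology of the remaining pieces, and prove by induction a determinant bound for diagonally dominant matrices. The later work of Gir\~ao and Purcell on arbitrary states \cite{girao-purcell} also starts from Gabai's theorem.

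The proof below treats the whole surface at once. It quotes only Alexander duality and Alexander's theorem that a smooth or PL $2$--sphere in $S^3$ bounds a ball on each side \cite{alexander}.

We start from a description of the Seifert form (Lemma \ref{lemma:form}). That description is not new. For Seifert's surfaces, the block triangular shape appears in Manch\'on \cite{manchon}, and the argument we give for both parts is essentially Kindred's \cite{kindred}; compare also Greene \cite[Theorem 5.1]{greene}. As in \cite{gns}, the obstruction to fibering is homological. The method of certifying a fiber by disks that meet the link twice is Gabai's \cite{gabai:detecting} (see also Baader--Graf \cite{baader-graf}), and our disks correspond to the bigons in the lower polyhedra of \cite{fkp}.

What we add are two short steps, which replace the inductions and the quoted theorems of the earlier proofs. If the Seifert form is unimodular, completing a square shows that $\Grs$ has no cycles (Lemma \ref{lemma:square}). If $\Grs$ is a tree, nondegeneracy of the same form forces the bigon disks to cut the exterior of $S_\sigma$ into a product ball (Lemma \ref{lemma:disks}).

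\section{Proof}\label{sec:proof}

Write $S = S_\sigma$. We use the same letter for a vertex of $\Gs$ and its state circle, and regard each edge as the core arc of its band, lying in a region. The state disks cut the lower ball into smaller balls $B_R$, one for each region $R$. The sphere $\bdy B_R$ consists of $R$ and the disks that cap off its boundary.

Every simple cycle of $\Gs$ has all its edges in one region. Indeed, a cycle that passes from one side of a state circle to the other must visit that circle again in order to return. A simple cycle in $R$ has a neighborhood in $S$ obtained from an annulus in $\bdy B_R$ by inserting one half twist per edge. So if $S$ is non-orientable, then $\Gs$ and $\Grs$ contain an odd cycle, possibly a loop. If $S$ is disconnected, then so is $\Grs$. In both cases $S$ is not a fiber and $\Grs$ is not a tree. \emph{We therefore assume from now on that $S$ is connected and oriented.} In particular, $\Gs$ is connected and has no one-edge loops.

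Orient the edges of $\Gs$ arbitrarily, and give the chain group $C_1(\Gs;\ZZ)$ the inner product $\ip{\cdot}{\cdot}$ in which they are orthonormal. Then $H = H_1(S;\ZZ)$ is the subgroup of cycles. By the previous paragraph $H = \bigoplus_R H_R$, where $H_R$ consists of the cycles whose edges lie in $R$. The \emph{Seifert form} on $H$ is
\[
\theta(x,y) = \lk(x^+, y),
\]
where $x^+$ is the push-off of $x$ along the positive normal to $S$. Let $\theta_R$ be its restriction to $H_R$. The next lemma is the only place where homogeneity is used directly.

\begin{lemma}\label{lemma:form}
The Seifert form has the following properties.
\begin{enumerate}
\item\label{i:diagonal} For each region $R$ there is a sign $\varepsilon_R$ such that $\varepsilon_R\, \theta(x,x) = \frac12 \abs{x}^2$ for all $x \in H_R$.
\item\label{i:triangular} The regions can be ordered so that $\theta(H_R, H_{R'}) = 0$ whenever $R > R'$.
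\end{enumerate}
Consequently, $\det \theta = \prod_R \det \theta_R \neq 0$.
\end{lemma}

\begin{proof}
Represent $x \in H_R$ by disjoint oriented curves, as follows. Run $\abs{\ip{e}{x}}$ parallel strands along each band $e$, all in the direction prescribed by $x$. Each disk of $\bdy B_R$ has as many incoming as outgoing strands, so these can be joined up by disjoint arcs.

For \eqref{i:diagonal}, rotate $x^+$ a quarter turn about $x$, to a parallel copy $x'$ lying in $S$. Project $x$ and $x'$ to the sphere $\bdy B_R$. They cross only in the half twists. In the band $e$, each strand of $x$ crosses each strand of $x'$ once, giving $\ip{e}{x}^2$ crossings. As the strands are coherently oriented, the sign of these crossings depends only on the handedness of the twist. By homogeneity, it is the same sign $\varepsilon_R$ throughout $R$. The linking number is half the signed number of crossings, which proves \eqref{i:diagonal}.

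For \eqref{i:triangular}, view the balls $B_R$ as the vertices of a tree whose edges are the state disks. Direct each edge by the positive normal to its disk. A tree has no directed cycles, so we may order the regions to make every normal point to the larger of its two regions.

Now let $x \in H_R$ and $y \in H_{R'}$, with $R > R'$. Let $v$ be the boundary circle of $R'$ that separates it from $R$. The disk of $v$ and its mirror image in the upper ball form a sphere $\Sigma$, and $x$ and $y$ lie in opposite closed balls bounded by $\Sigma$. If $x$ touches $\Sigma$ at all, then $v$ borders $R$, and $x$ touches $\Sigma$ only in the disk of $v$, where the normal points into $B_R$. Thus $x^+$ misses the ball containing $y$, and $\theta(x,y) = 0$.

Finally, $\theta$ is block triangular by \eqref{i:triangular}, and its diagonal blocks $\theta_R$ are nondegenerate by \eqref{i:diagonal}.
\end{proof}

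\begin{lemma}\label{lemma:square}
If $\det \theta = \pm 1$, then $\Grs$ is a tree.
\end{lemma}

\begin{proof}
Suppose not. Then $\Gs$ has a simple cycle of length at least $3$, lying in some region $R$. Let $u,v$ be consecutive vertices of this cycle, and let $p$ be the rest of the cycle, a path from $v$ to $u$. Let $e_1, \dots, e_k$ be all the edges of $\Gs$ between $u$ and $v$, oriented from $u$ to $v$. None of them occurs in $p$, so the cycles $c_j = e_j + p \in H_R$ satisfy $\ip{e_i}{c_j} = \delta_{ij}$.

By Lemma \ref{lemma:form}, $\det \theta_R = \pm 1$. Hence for each $i$ there is an $x_i \in H_R$ such that
\[
\varepsilon_R\, \theta(x_i, y) = \ip{e_i}{y} \qquad \text{for all } y \in H_R.
\]
Taking $y = c_1, \dots, c_k$ shows that $x_1, \dots, x_k$ are linearly independent. Taking $y = x_i$ gives $\frac12 \abs{x_i}^2 = \ip{e_i}{x_i}$, that is,
\[
\abs{e_i - x_i}^2 = 1.
\]
So the integral chain $e_i - x_i$ is a single edge, with one of its two orientations. Its boundary is $v - u$, because $x_i$ is a cycle. Therefore $x_i = e_i - e_j$ for some $j$. But the differences $e_i - e_j$ span a group of rank $k-1$, which cannot contain $k$ independent elements.
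\end{proof}

Next, thicken $S$ to a handlebody $N$ in which it is properly embedded, so that $K$ divides $\bdy N$ into two parallel copies $S_+$ and $S_-$ of $S$. Let $M$ be the closure of $S^3 \setminus N$. When discussing products, we widen $K$ to a family of annuli $K \times I \subset \bdy M$ lying between $S_-$ and $S_+$. To say that $S$ is a fiber is to say that this product structure extends to $M \cong S \times I$. A \emph{product disk} is a properly embedded disk in $M$ whose boundary crosses $K$ transversely in exactly two points.

\begin{lemma}\label{lemma:disks}
Let $n = \rank H$. Suppose $M$ contains disjoint product disks $\Delta_1, \dots, \Delta_n$ whose boundaries represent linearly independent classes $z_1, \dots, z_n$ in $H_1(N) = H$. Then $S$ is a fiber.
\end{lemma}

\begin{proof}
Each $\Delta_i$ meets $S_+$ in a single arc $a_i$. Take a closed curve $y \subset S_+$ and push it slightly into $M$. Its linking number with $\bdy \Delta_i$ is its intersection number with $\Delta_i$. Thus, with $a_i$ suitably oriented,
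\[
\theta(y, z_i) = y \cdot a_i .
\]
Since $\det \theta \neq 0$, the $n$ functionals $y \mapsto y \cdot a_i$ are linearly independent. It follows that $a_1 \cup \dots \cup a_n$ does not separate $S_+$: otherwise the arcs dividing one piece from the others would give a linear relation. So cutting $S_+$ along these arcs leaves a connected surface of Euler characteristic $(1-n) + n = 1$, which is a disk. The same argument, with $\theta(z_i, y)$, applies to $S_-$.

View each $\Delta_i$ as a rectangle $a_i \times I$ with its vertical sides in $K \times I$. Cut $M$ along all these rectangles to obtain $M' \subset S^3$. The boundary of $M'$ consists of the two disks just found, together with the pieces of $K \times I$ and two copies of each rectangle. These vertical pieces fit together into an annulus $S^1 \times I$ joining the boundaries of the two disks. Hence $\bdy M'$ is a sphere. By Alexander's theorem $M'$ is a ball, so the product structure on the annulus extends to $M' \cong D^2 \times I$. Regluing the rectangles gives $M \cong S \times I$, as required.
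\end{proof}

It remains to find the disks.

\begin{figure}[ht]
\begin{center}
\begin{tikzpicture}
\fill[gray!20] (-1.8,-0.3) rectangle (0,3.9);
\fill[gray!20] (4,-0.3) rectangle (5.8,3.9);
\foreach \y/\n in {2.8/1,1.4/2,0/3}{
  \fill[gray!20] (0,\y) rectangle (4,\y+0.8);
  \draw[very thick] (0,\y) -- (4,\y+0.8);
  \node at (0.45,\y+0.4) {\small $e_{\n}$};
}
\draw[red,thick,rounded corners] (-0.6,2.0) rectangle (4.6,3.0);
\draw[red,thick,rounded corners] (-0.6,0.6) rectangle (4.6,1.6);
\node[red] at (4.95,2.5) {$\gamma_1$};
\node[red] at (4.95,1.1) {$\gamma_2$};
\node at (-1.4,3.5) {$u$};
\node at (5.4,3.5) {$v$};
\end{tikzpicture}
\end{center}
\caption{A schematic view of $\bdy N$ from inside $B_R$, showing two disks joined by three half-tubes. The link crosses each half-tube along a diagonal, so it meets each curve $\gamma_i$ twice.}
\label{fig:bigons}
\end{figure}

\begin{proof}[Proof of Theorem \ref{thm:main}]
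Suppose $S$ is a fiber. Then $x \mapsto x^+$ is an isomorphism $H \to H_1(M)$. The linking pairing $H_1(M) \times H \to \ZZ$ is perfect by Alexander duality, so $\det \theta = \pm 1$. By Lemma \ref{lemma:square}, $\Grs$ is a tree.

Conversely, suppose $\Grs$ is a tree. Build $N$ from the thickened state disks and one round tube for each band, inside which the band is swept out by a diameter making a half turn. For each region $R$, the set $B_R \cap M$ is a ball, being $B_R$ with a thin neighborhood of part of its boundary removed. These balls are disjoint. The sphere $\bdy(B_R \cap M)$ meets $\bdy N$ in a parallel copy of each disk of $\bdy B_R$, together with the lower half of each tube in $R$. The link meets the interior of this subsurface in just one arc per half-tube, namely the understrand of the crossing, which runs along a diagonal. See Figure \ref{fig:bigons}.

Let $u,v$ be adjacent vertices. The edges $e_1, \dots, e_k$ from $u$ to $v$ lie in one region $R$, since any two of them form a simple cycle. They cut the annulus between the circles $u$ and $v$ into rectangles. Number them cyclically, so that $e_i$ and $e_{i+1}$ cobound a rectangle $Q_i$. For $1 \le i < k$, draw a simple closed curve $\gamma_i$ that runs out along the half-tube of $e_i$ and back along that of $e_{i+1}$, keeping to the sides next to $Q_i$. Let it cross the copies of the disks of $u$ and $v$ along straight chords, for a fixed identification of each such copy with a round disk. Then $\gamma_i$ meets $K$ exactly twice, and represents $e_i - e_{i+1} \in H$.

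Do this for every pair of adjacent vertices. Curves from the same pair are disjoint by construction. Curves from different pairs share no half-tube and at most one disk, so they cross at most once. Two closed curves on a sphere cannot cross exactly once, so these are disjoint too. Therefore all the curves bound disjoint disks in the balls $B_R \cap M$, and these are product disks.

The classes $e_i - e_{i+1}$, taken over all pairs, are linearly independent. Since $\Grs$ is a tree, their number is
\[
\abs{E(\Gs)} - \abs{E(\Grs)} = \abs{E(\Gs)} - \abs{V(\Gs)} + 1 = \rank H .
\]
By Lemma \ref{lemma:disks}, $S$ is a fiber.
\end{proof}

\begin{remark}
For a connected, oriented surface of a homogeneous state, the proof shows that both conditions of Theorem \ref{thm:main} are equivalent to $\det \theta = \pm 1$. Being nonzero, $\det \theta$ is the leading coefficient of the Alexander polynomial of $\bdy S$, up to sign. For homogeneous Seifert states, we thus recover the fact that a monic Alexander polynomial implies fibering. This goes back to Murasugi \cite{murasugi} for alternating links and to Cromwell \cite{cromwell} for homogeneous ones.
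\end{remark}

\end{document}
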